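\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Cov}{Cov}

\title{\LARGE\bf Leakproof Equilibria: \\ A Sharp Computational Threshold Between Correlated and Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator secretly chooses a profile of mixed strategies and recommends actions drawn from it. We require obedience to remain optimal when each player may also inspect $k$ further draws through a channel with likelihood ratios at most $\lambda$. This gives correlated and exchangeable equilibria for $\lambda=1$, higher order exchangeable equilibria for $\lambda=\infty$, and mixtures of Nash equilibria as $k\to\infty$. For games with $m$ strategies per player, we give a fully polynomial approximation scheme when
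\[
\lambda\le\left(\frac{2k(m-1)+1}{2k(m-1)-1}\right)^2
\]
and prove PPAD-completeness for every larger $\lambda$. For symmetric bimatrix games the threshold is $\lambda-1=m^{-1+o(1)}$. In particular the exchangeable hierarchy of Stein, Ozdaglar, and Parrilo is PPAD-complete from its second level on.
\end{abstract}

\section{Introduction}

This paper studies a two-parameter family of solution concepts running from correlated equilibrium to Nash equilibrium, and finds the exact curve on which the family becomes intractable. The family contains the exchangeable equilibria of \cite{sop} and their higher order versions, so we also settle the complexity of that hierarchy.

\subsection{Motivation}

Suppose a mediator secretly draws a profile $x$ of mixed strategies. For each player she fills a pile of sealed envelopes with independent draws from that player's mixed strategy. Everyone opens one envelope. If it is optimal to play what the envelope says, the outcome is a correlated equilibrium. If the game is symmetric and the players share one pile, it is an \emph{exchangeable equilibrium} \cite{sop}. If instead the mediator announces $x$, obedience is optimal only when $x$ is a Nash equilibrium.

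The first two objects can be approximated in polynomial time \cite{pr,spo-eah}, and the third is PPAD-complete \cite{dgp,cdt}. They differ only in what the players know about $x$. How much can the players be allowed to know before the problem becomes hard?

Stein, Ozdaglar, and Parrilo proposed to cross this gap one envelope at a time. In an \emph{order $k$ exchangeable equilibrium} each player opens $k$ envelopes, and these equilibria converge to mixtures of symmetric Nash equilibria \cite{sop,spo-nash,thesis}. The aim was to prove existence at every order from the Minimax Theorem, and so to derive Nash's Theorem from convexity alone. The first version of \cite{spo-nash} also announced a polynomial-time algorithm for each fixed order. The existence argument was later found to have a gap. To our knowledge, the complexity of every order above one has remained open.

We answer this question and a finer one. We let each player see $k$ spare envelopes through noise: changing one envelope may change the probability of what he sees by a factor of at most $\lambda$. We call a mediator whose advice survives every such observation \emph{$(k,\lambda)$-leakproof}.

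\subsection{Preview}
\label{sec:preview}

Consider the following symmetric game from \cite[Example 5.3]{sop}, in which the row player's payoff matrix is
\begin{equation}
\label{eq:example}
A=\begin{bmatrix}2&2&0\\2&1&2\\0&2&2\end{bmatrix}.
\end{equation}
Let the hidden mixed strategy be $(\frac12,\frac12,0)$ or $(0,\frac12,\frac12)$ with equal probability. The three strategies earn $(2,\frac32,1)$ in the first state and $(1,\frac32,2)$ in the second. A player told to use the middle strategy is indifferent on average, and this is an exchangeable equilibrium. However, the faintest hint about the state makes him deviate. So leakproofness is a proper refinement for every $\lambda>1$ (see Example~\ref{ex:strict}).

Our main result says exactly when this refinement can be computed.

\begin{theorem}
\label{thm:main}
Fix $k\ge1$, $m\ge2$, and $\lambda\in[1,\infty]$, and let
\[
\lambda^*:=\left(\frac{2k(m-1)+1}{2k(m-1)-1}\right)^2 .
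\]
Consider games with any number $n$ of players and at most $m$ strategies each, whose expected payoffs can be evaluated in polynomial time. The problem of finding a $(k,\lambda)$-leakproof $\eps$-equilibrium has the following complexity.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda^*$, it can be solved in time polynomial in the input length and $\log(1/\eps)$.
\item[(b)] If $\lambda=\lambda^*$, it can be solved in time polynomial in the input length and $1/\eps$.
\item[(c)] If $\lambda>\lambda^*$, it is PPAD-complete for graphical games of bounded in-degree and $\eps=c/n$, where $c>0$ is a constant. If the PCP-for-PPAD conjecture holds,\footnote{A proof of the conjecture is announced in \cite{pcp}. Only this last clause depends on it.} the same is true for a constant $\eps$.
\end{enumerate}
\end{theorem}

For example, take games with two strategies per player. Let each player look at one spare envelope from a pile of his choice, and let its contents be flipped with probability $p\le\frac12$. Here $\lambda^*=9$, so the problem is tractable for $p\ge\frac1{10}$ and PPAD-complete for $p<\frac1{10}$.

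In symmetric bimatrix games, the setting of \cite{sop}, the number of strategies is part of the input. The threshold has the same scale $1/m$.

\begin{theorem}
\label{thm:bimatrix}
Fix $k\ge1$ and consider symmetric $m\times m$ bimatrix games.
\begin{enumerate}
\item[(a)] If $\lambda\le 1+\frac1{km}$, a $(k,\lambda)$-leakproof $\eps$-equilibrium can be found in time polynomial in the input length and $\log(1/\eps)$.
\item[(b)] For every fixed $\alpha>0$, if $\lambda\ge1+m^{\alpha-1}$, the problem is PPAD-complete with $\eps=m^{-5}$.
\end{enumerate}
In particular, for every fixed order at least two, approximating an exchangeable equilibrium of that order is PPAD-complete.
\end{theorem}

The threshold arises as follows. In Hart and Schmeidler's existence proof \cite{hs}, a weighted family of deviations defines a Markov chain on each player's strategies. A stationary distribution makes the total gain from these deviations zero. With leaks, the rates of the chain depend on the hidden profile. The stationary odds of two strategies are a ratio of two polynomials of degree $m-1$ in the rates. Each rate depends on $k$ envelopes, and each envelope transmits at most a fraction $\tau$ of a perturbation. Perturbations are therefore multiplied by at most $\kappa$, where
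\begin{equation}
\label{eq:kappa}
\tau:=\frac{\sqrt\lambda-1}{\sqrt\lambda+1},\qquad \kappa:=2k(m-1)\tau .
\end{equation}
We take $\tau=1$ when $\lambda=\infty$. Note that $\kappa=1$ exactly when $\lambda=\lambda^*$.

When $\kappa\le1$ we can find a self-consistent profile by iteration. When $\kappa>1$ a suitable chain acts as an amplifier, and amplifiers can simulate circuits. The difficulty is that equilibrium conditions hold only on average over the hidden profile. We design payoffs which force the chains to be nearly stationary at most individual profiles.

\subsection{Previous work}

Papadimitriou and Roughgarden \cite{pr} turned the argument of \cite{hs} into an ellipsoid algorithm. Stein, Parrilo, and Ozdaglar \cite{spo-eah} repaired its analysis and observed that it computes approximate exchangeable equilibria. Our algorithm uses this outer loop, in the general form of Farina and Pipis \cite{fp}. The inner loop combines two classical tools: the entrywise stability of stationary distributions \cite{oc} and Birkhoff's contraction coefficient \cite{birkhoff}.

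The closest hardness result is that of Zhang et al.\ \cite{evi} on expected variational inequalities. They show that deviations which are linear in the whole profile are tractable, and that a specially chosen quadratic deviation is PPAD-hard for a specially chosen quadratic operator. We borrow their device of making the gain from a deviation a square; see also \cite{hk}. Their construction is not a finite game, and it does not restrict what the deviating player observes. It therefore gives neither a threshold nor a result for bimatrix games.

Recent work finds other sources of hardness for correlated equilibria. One is an exponentially large strategy set \cite{fixedsets}, although low-dimensional families of deviations remain tractable there \cite{concave}. Another is a bound on the number of product distributions in the mixture \cite{sparse}. Our strategy sets are small, and we put no bound on the mixture.

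Foster and Hart \cite{fh} showed that forecasts which stay calibrated when fully leaked lead to Nash equilibria. Our partial leaks are measured as in randomized response \cite{warner} and differential privacy \cite{dmns}; the parameter $\lambda$ does not appear in \cite{sop}. Theorem~\ref{thm:main} parallels the computational phase transition for spin systems \cite{weitz,sly}. Indeed, the amplifier of Section~\ref{sec:many} is a small perturbation of the Ising recursion on a tree with branching number $2k(m-1)$.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and states the known results we use. Section~\ref{sec:basics} defines leakproof equilibria and places them between correlated and Nash equilibria. Section~\ref{sec:below} gives the algorithm and Section~\ref{sec:above} gives the two reductions; neither section depends on the other. Section~\ref{sec:conclusions} lists open questions.

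\section{Background and notation}
\label{sec:background}

\subsection{Games and equilibria}

A \textbf{game} has $n$ populations with finite strategy sets $C_1,\dots,C_n$, where $2\le|C_i|\le m$. A \textbf{profile} is a point $x\in X:=\prod_i\Delta(C_i)$. A member of population $i$ who plays $a$ earns $u_i(a,x)\in[0,1]$. We write
\[
g_{iab}(x):=u_i(b,x)-u_i(a,x).
\]
This notation covers the two cases we need. In an ordinary $n$-player game each population is one player, and $u_i(a,x)$ is his expected payoff against $x_{-i}$. In a \textbf{symmetric bimatrix game} we have $n=1$ and $u(a,x)=(Ax)_a$.

A profile is an \textbf{$\eps$-Nash equilibrium} if $\sum_a x_{i,a}g_{iab}(x)\le\eps$ for all $i$ and $b$. We assume that $n$ and $m$ are at most the input length, and that $u_i(a,x)$ can be computed exactly in polynomial time for rational $x$.

A function on $X$ is \textbf{multi-affine} if it is affine in each $x_j$ separately. Any multi-affine function of $x_{-i}$ is the expected value of a payoff function for player $i$. A \textbf{graphical game of bounded in-degree} is one in which each player's payoff depends on boundedly many others.

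\subsection{Markov chains}

Give each ordered pair $a\ne b$ in a finite set a positive rate $L_{ab}$. The \textbf{stationary distribution} is the unique probability vector $\pi$ such that
\begin{equation}
\label{eq:stationary}
\sum_{a\ne b}\pi_aL_{ab}(v_b-v_a)=0\quad\text{for every vector }v .
\end{equation}

\begin{theorem}[Markov chain tree theorem, see \cite{at}]
\label{thm:tree}
The probability $\pi_a$ is proportional to the sum, over all spanning trees directed toward $a$, of the product of the rates on the edges of the tree.
\end{theorem}

For profiles with positive entries we use the \textbf{Hilbert metric}
\[
d(x,x'):=\max_i\max_{a,b\in C_i}\ln\frac{x'_{i,a}\,x_{i,b}}{x_{i,a}\,x'_{i,b}} .
\]
If $d(x,x')\le1$, then $\|x_i-x_i'\|_1\le e^{d(x,x')}-1\le2d(x,x')$ for every $i$.

\subsection{Hard problems}
\label{sec:hard}

Finding an $\eps$-Nash equilibrium of a graphical game or a symmetric bimatrix game is in PPAD \cite{dgp,cdt}. We use two hardness results.

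\begin{theorem}[\cite{cdt}]
\label{thm:cdt}
Finding a symmetric $\delta$-Nash equilibrium of a symmetric $N\times N$ bimatrix game is PPAD-hard for some $\delta=N^{-O(1)}$.\footnote{The result in \cite{cdt} is for general bimatrix games $(R,C)$. Rescale their payoffs to $[\frac12,1]$ and use the matrix $\left[\begin{smallmatrix}0&R\\C^T&0\end{smallmatrix}\right]$. If $\delta<\frac2{25}$, a symmetric $\delta$-Nash equilibrium puts mass at least $\frac15$ on each block. Its normalized blocks then form a $\frac{25}{4}\delta$-Nash equilibrium of the rescaled game.}
\end{theorem}

A \textbf{generalized circuit} \cite{cdt,rub} has variables with values in $[0,1]$. Each variable is the output of at most one gate, and each gate has at most two inputs. Write $\clip(t):=\min\{1,\max\{0,t\}\}$. Fix a tolerance $\eps_0\in(0,\frac14)$ and a positive rational $\beta\le\frac13\min\{\eps_0,\frac12-2\eps_0\}$. Each standard gate has an associated affine function $\ell$ of its inputs, whose linear coefficients lie in $[-1,1]$ and whose constant term lies in $[-\frac32,\frac32]$. We need only the following sufficient conditions for a gate to be $\eps_0$-satisfied.
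\begin{itemize}
\item \emph{Arithmetic gates} (constant, scaling, copy, sum, difference): the output is within $3\beta$ of $\clip(\ell)$.
\item \emph{Threshold gates} (comparison, or, and, not): the output is at least $1-\beta$ if $\ell\ge3\beta$, and at most $\beta$ if $\ell\le-3\beta$. With inputs $y,y'$, the function $\ell$ is $y'-y$, $y+y'-\frac12$, $y+y'-\frac32$, and $\frac12-y$, respectively.
\end{itemize}

\begin{theorem}[\cite{rub}]
\label{thm:rub}
For a sufficiently small constant $\eps_0>0$, it is PPAD-hard to find an assignment which $\eps_0$-satisfies every gate of a generalized circuit.
\end{theorem}

The \textbf{PCP-for-PPAD conjecture} \cite{bpr} implies that, for small enough constants $\eps_0,\delta_0>0$, it is PPAD-hard even to $\eps_0$-satisfy all but a $\delta_0$ fraction of the gates.

\section{Basics of leakproof equilibria}
\label{sec:basics}

\begin{definition}
For a list $J=(j_1,\dots,j_k)$ of populations, with repetitions allowed, let $K_J$ be the set of arrays $c:C_{j_1}\times\dots\times C_{j_k}\to[0,1]$ such that $c(s)\le\lambda c(s')$ whenever $s$ and $s'$ differ in one position. For $\lambda=\infty$ this last condition is dropped. A \textbf{$(k,\lambda)$-signal} is a function of the form
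\[
\sigma(x)=\sum_s c(s)\prod_{r=1}^k x_{j_r,s_r},\qquad c\in K_J .
\]
\end{definition}

\begin{definition}
\label{def:leakproof}
A distribution $\mu$ on $X$ is a \textbf{$(k,\lambda)$-leakproof $\eps$-equilibrium} if
\begin{equation}
\label{eq:def}
\E_{x\sim\mu}\big[x_{i,a}\,\sigma(x)\,g_{iab}(x)\big]\le\eps
\end{equation}
for all $i$, all $a,b\in C_i$, and all $(k,\lambda)$-signals $\sigma$. When $\eps=0$ we omit it.
\end{definition}

To interpret this, let a player who was told $a$ receive a randomized report on $k$ spare envelopes. Suppose that changing one envelope changes the probability of any report by a factor of at most $\lambda$. Then the probability of each report, given $x$, is a signal. Conversely, if $\lambda>1$ and $\sigma$ is a signal, then $(1-1/\lambda)\sigma$ is the probability of ``yes'' in such a yes-or-no report. Thus \eqref{eq:def} with $\eps=0$ says precisely that obedience is optimal after every report.

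When $\lambda=1$ all signals are constant, so the resulting distributions of play are exactly the correlated equilibria. In a symmetric bimatrix game they are the matrices $\E[xx^T]$ which are correlated equilibria, that is, the exchangeable equilibria. When $\lambda=\infty$ the player sees $k+1$ envelopes in full, which for symmetric bimatrix games is exchangeable equilibrium of order $k+1$.

A \textbf{solution} to our computational problems is a finitely supported $\mu$, given as a list of rational profiles and weights. For fixed $k$ and rational or infinite $\lambda$, a solution can be checked by linear programming over each $K_J$. Our reductions run in time polynomial in the length of the list and assume no bound on it.

\begin{proposition}
\label{prop:nested}
The set of $(k,\lambda)$-leakproof $\eps$-equilibria is convex, and it shrinks as $k$ or $\lambda$ grows. It contains the point mass at every $\eps$-Nash equilibrium.
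\end{proposition}

\begin{proof}
Condition \eqref{eq:def} is linear in $\mu$, and the set of signals grows with $k$ and $\lambda$. At an $\eps$-Nash equilibrium,
\[
x_{i,a}\sigma g_{iab}\le x_{i,a}\big(\max_{b'}u_i(b',x)-u_i(a,x)\big)\le\eps .\qedhere
\]
\end{proof}

This proves membership in PPAD in Theorems~\ref{thm:main}(c) and~\ref{thm:bimatrix}(b). The next result shows that the family reaches Nash equilibrium at every noise level.

\begin{proposition}
Let $\lambda>1$. Then $\mu$ is a $(k,\lambda)$-leakproof equilibrium for every $k$ if and only if it is supported on Nash equilibria.
\end{proposition}

\begin{proof}
One direction follows from Proposition~\ref{prop:nested}. For the other, we may assume $\lambda<\infty$. For each pair $(j,b)$, ask $q$ times whether a fresh draw from $x_j$ equals $b$, and flip each answer with probability $1/(1+\lambda)$. The probability of each list of answers is a signal with $k=q\sum_j|C_j|$. The answers yield an estimate $\hat x\in X$ which converges to $x$ in probability as $q\to\infty$, uniformly in $x$.

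Let $f\ge0$ be continuous on $X$. Then $\E[f(\hat x)\mid x]$ is a nonnegative combination of signals, and it converges uniformly to $f$. Hence $\E[f\,x_{i,a}g_{iab}]\le0$. Taking $f=\max\{x_{i,a}g_{iab},0\}$ shows that $x_{i,a}g_{iab}\le0$ almost surely.
\end{proof}

\begin{example}
\label{ex:strict}
The exchangeable equilibrium of \eqref{eq:example} described in Section~\ref{sec:preview} has joint distribution
\[
W=\frac18\begin{bmatrix}1&1&0\\1&2&1\\0&1&1\end{bmatrix}.
\]
We claim that no $(1,\lambda)$-leakproof equilibrium with $\lambda>1$ has $\E[xx^T]=W$. The gain from replacing strategy $2$ by strategy $1$ is $g=x_2-2x_3$, and $W$ gives $\E[x_2g]=0$. For small $\theta>0$ the function $(1+\theta g)/2$ is a signal, so \eqref{eq:def} gives $\E[x_2g^2]\le0$. Thus $x_2=2x_3$ almost surely on the event $x_2>0$. By symmetry $x_2=2x_1$ there as well. This contradicts $W_{13}=0$.
\end{example}

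\section{Below the threshold}
\label{sec:below}

Throughout this section $\kappa\le1$, so $\lambda$ is finite. We first bound how fast a signal can change. Given positive profiles $x,x'$, put $h_j(a):=\ln(x'_{j,a}/x_{j,a})$. Join the profiles by the path $x(t)$, $0\le t\le1$, where $x_{j,a}(t)$ is proportional to $x_{j,a}e^{th_j(a)}$.

\begin{lemma}
\label{lem:signal}
Along this path every $(k,\lambda)$-signal satisfies $|\dot\sigma|\le k\tau\,d(x,x')\,\sigma$.
\end{lemma}

\begin{proof}
Assume $\lambda>1$, since otherwise $\sigma$ is constant. Let $S_r\sim x_{j_r}(t)$ be independent and put $Z_r:=\E[c(S)\mid S_r]$. Then $\E Z_r=\sigma$ and
\[
\dot\sigma=\sum_{r=1}^k\Cov\big(Z_r,h_{j_r}(S_r)\big).
\]
The values of $h_{j_r}$ lie in an interval of length $d(x,x')$. So the $r$th term has absolute value at most $\frac12d(x,x')\,\E|Z_r-\sigma|$.

Unless $Z_r$ vanishes identically, we can scale it to take values in $[1,\lambda]$. If $Z\in[1,\lambda]$ has mean $M$, convexity gives
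\[
\tfrac12\E|Z-M|\le\frac{(\lambda-M)(M-1)}{\lambda-1}
=\frac{(\sqrt\lambda-1)^2M-(M-\sqrt\lambda)^2}{\lambda-1}\le\tau M .\qedhere
\]
\end{proof}

Let $Y$ be the polytope of vectors $y$ consisting of one array $y_{iabJ}\in K_J$ for each $i$, each $a\ne b$ in $C_i$, and each $J$. Write $\sigma_{iabJ}$ for the corresponding signals. Define the vector $G(x)$ by
\[
\langle y,G(x)\rangle=\sum_{i,a\ne b,J}x_{i,a}\,\sigma_{iabJ}(x)\,g_{iab}(x).
\]
For fixed $k$, the polytope $Y$ has a description of polynomial size. Since $0\in K_J$, it suffices to find $\mu$ with $\max_{y\in Y}\langle y,\E_\mu G\rangle\le\eps$.

Assume $\eps\le1$, and put $\delta:=\eps/(4nm)$ and $R:=n^k+1$. Given $y\in Y$, define rates
\[
L^i_{ab}(x):=\delta+\sum_J\sigma_{iabJ}(x)\in[\delta,R].
\]
Let $T_i(x)$ be the stationary distribution for the rates $L^i(x)$, and let $T:=(T_1,\dots,T_n)$.

\begin{lemma}
\label{lem:contract}
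Every entry of $T(x)$ is at least $p_0:=(\delta/R)^{m-1}/m$. Moreover $d(T(x),T(x'))\le q\,d(x,x')$, where $q:=\kappa(1-\delta/R)<1$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:tree}. Each root has the same number of spanning trees, and each tree has at most $m-1$ edges. This gives the first claim.

By Lemma~\ref{lem:signal}, the logarithm of each rate changes by at most $(1-\delta/R)k\tau\,d(x,x')$ between $x$ and $x'$. The logarithm of each tree sum therefore changes by at most $m-1$ times this amount. The logarithm of a ratio of two tree sums changes by at most twice as much again.
\end{proof}

\begin{lemma}
\label{lem:oracle}
There is an integer $N$, independent of $y$ and of bit length polynomial in the input length and $\log(1/\eps)$, with the following property. Given a rational $y\in Y$, we can find a profile $x$ with entries in $\frac1N\mathbb Z$ such that $\langle y,G(x)\rangle\le\eps/2$. The running time is polynomial in the input length, the length of $y$, $\log(1/\eps)$, and $1/(1-q)$.
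\end{lemma}

\begin{proof}
Let $\gamma:=\eps/(8nmR)$ and $\rho:=\gamma\delta/(4R)$, and take $N:=\lceil 4/(p_0\rho)\rceil$. Start from the uniform profile $x^0$. Obtain $x^{t+1}$ by rounding $T(x^t)$ to a profile with denominator $N$, moving each entry by less than $1/N$. Then $d(x^{t+1},T(x^t))\le\rho$.

Write $d_t:=d(x^t,T(x^t))$. Lemma~\ref{lem:contract} gives
\[
d_{t+1}\le\rho+q\,d(x^t,x^{t+1})\le q\,d_t+2\rho .
\]
Since $d_0\le\ln(1/p_0)$ and $1-q\ge\delta/R$, it follows that $d_t\le q^t\ln(1/p_0)+\gamma/2$. Within the stated time we therefore reach an iterate $x=x^t$, $t\ge1$, with $\|x_i-T_i(x)\|_1\le2\gamma$ for all $i$.

By \eqref{eq:stationary} we have $\sum_{a\ne b}T_{i,a}(x)L^i_{ab}(x)g_{iab}(x)=0$. Hence
\begin{align*}
\langle y,G(x)\rangle
&=\sum_{i,a\ne b}\big(x_{i,a}-T_{i,a}(x)\big)L^i_{ab}(x)g_{iab}(x)-\delta\sum_{i,a\ne b}x_{i,a}g_{iab}(x)\\
&\le2\gamma nmR+\delta nm=\eps/2 .\qedhere
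\end{align*}
\end{proof}

\begin{theorem}
\label{thm:algorithm}
Fix $k$. Given a game, a rational $\lambda$ with $\kappa\le1$, and $\eps>0$, a $(k,\lambda)$-leakproof $\eps$-equilibrium can be found in time polynomial in the input length, $\log(1/\eps)$, and $\min\{1/(1-\kappa),1/\eps\}$.
\end{theorem}

\begin{proof}
Consider the polytope
\[
P:=\{y\in Y:\langle y,G(x)\rangle\ge\eps\text{ for every profile $x$ with denominator }N\}.
\]
Each defining inequality has polynomial bit length, with a bound fixed in advance.\footnote{This avoids the circular dependence between precision and search region identified in \cite{spo-eah}.} By Lemma~\ref{lem:oracle}, $P$ is empty and we can find a violated inequality for any $y$.

The ellipsoid method decides emptiness of such a polytope in oracle-polynomial time \cite[Theorem 6.4.1]{gls}. Let $x^1,\dots,x^L$ be the profiles returned during its run. The same run is valid for the polytope defined by $Y$ and these $L$ inequalities, so that polytope is empty too. By the Minimax Theorem,
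\[
\min_{\mu\in\Delta(\{x^1,\dots,x^L\})}\ \max_{y\in Y}\ \langle y,\E_\mu G\rangle
=\max_{y\in Y}\ \min_{l}\ \langle y,G(x^l)\rangle<\eps .
\]
A minimizing $\mu$ is found by linear programming. Finally, $1/(1-q)\le\min\{1/(1-\kappa),R/\delta\}$.
\end{proof}

Parts (a) and (b) of Theorem~\ref{thm:main} follow, because $\lambda^*$ is rational and any smaller $\lambda$ can be rounded up to a rational below $\lambda^*$. Theorem~\ref{thm:bimatrix}(a) also follows: $\tau\le(\lambda-1)/4$, so $\lambda=1+\frac1{km}$ gives $\kappa\le\frac12$. Letting $\eps\to0$ proves that exact leakproof equilibria exist for $\kappa\le1$, with no appeal to Brouwer's theorem.

\section{Above the threshold}
\label{sec:above}

\subsection{Games with many players}
\label{sec:many}

We now prove Theorem~\ref{thm:main}(c). By Proposition~\ref{prop:nested} we may decrease $\lambda$, so we assume that $\lambda=s^2$ with $s$ rational and that $\kappa>1$ still holds. The letter $C$ denotes constants which depend only on $k$, $m$, $\lambda$, and the circuit tolerance. All payoffs below are bounded by such a constant, so rescaling them to $[0,1]$ changes $\eps$ only by a constant factor. Throughout, $\mu$ is a $(k,\lambda)$-leakproof $\eps$-equilibrium of the game being built.

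\subsubsection{Nodes}

The main players of the game are called \textbf{nodes}. A node $i$ has strategies $1,\dots,m_i$, and its \textbf{output} is the probability $x_{i,m_i}$ of its last strategy. It is equipped with \textbf{flows}
\[
\phi_a(x):=P_a(x)\,x_{i,a}-Q_a(x)\,x_{i,a+1},\qquad 1\le a<m_i .
\]
The rates $P_a$ and $Q_a$ are nonnegative combinations of signals about other nodes, with total weight at most $C$, and they take values in $[1/C,C]$. The \textbf{residual} of the node is $\mathcal R_i(x):=\sum_a\phi_a(x)^2$.

Let $\pi$ be the distribution which makes all flows zero at the current rates. Then
\[
\phi_a=P_a\pi_a\left(\frac{x_{i,a}}{\pi_a}-\frac{x_{i,a+1}}{\pi_{a+1}}\right).
\]
The ratios $x_{i,a}/\pi_a$ have $\pi$-average one, so
\begin{equation}
\label{eq:close}
\|x_i-\pi\|_1\le C\sqrt{\mathcal R_i(x)} .
\end{equation}

We would like node $i$ to gain $\phi_a$ by moving from $a$ to $a+1$. The deviation with rates $P_a,Q_a$ would then gain $\mathcal R_i$. This is not directly possible, because a player's payoff cannot depend on his own mixed strategy. The next lemma removes that dependence.

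\begin{lemma}
\label{lem:node}
Let $\psi_a=\psi_{a0}+\sum_b\psi_{ab}x_{i,b}$, where $\psi_{a0}$ and the $\psi_{ab}$ are multi-affine functions of nodes other than $i$, bounded by $C$. Suppose every product $\phi_a\psi_{ab}$ with $b\ge1$ is multi-affine. Then we can add $m_i$ two-strategy players, and assign payoffs to them and to $i$, so that
\[
\E_\mu\sum_a\phi_a\psi_a\le C\eps .
\]
\end{lemma}

\begin{proof}
Let $\theta:=1-1/\lambda$. Add a partner for each $b\in C_i$, and let $z_b$ be the probability of his second strategy. Put
\[
\hat z_b:=\frac{2z_b-1}{\theta},\qquad e_b:=x_{i,b}-\hat z_b .
\]
Give each of these players, and node $i$, payoff zero for the first strategy. Node $i$ gains
\[
\psi_{a0}+\sum_b\psi_{ab}\hat z_b=\psi_a-\sum_b\psi_{ab}e_b
\]
by moving from $a$ to $a+1$. Partner $b$ gains $\sum_a\phi_a\psi_{ab}$ by moving from his first strategy to his second. Each of these functions is multi-affine and does not involve the player's own strategy, so they are legitimate payoffs.

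Add the constraints \eqref{eq:def} for node $i$, using $P_a$ for the move $a\to a+1$ and $Q_a$ for the reverse move. This gives
\[
\E\sum_a\phi_a\Big(\psi_a-\sum_b\psi_{ab}e_b\Big)\le C\eps .
\]
For partner $b$, use the signal $(1+\theta x_{i,b})/2$ for the upward move and $(1-\theta x_{i,b})/2$ for the downward move. Since
\[
(1-z_b)\frac{1+\theta x_{i,b}}2-z_b\frac{1-\theta x_{i,b}}2=\frac\theta2e_b ,
\]
we obtain $\E\big[e_b\sum_a\phi_a\psi_{ab}\big]\le C\eps$. When we add these inequalities, all terms containing $e_b$ cancel.
\end{proof}

\subsubsection{The amplifier}

Fix a small rational $\omega>0$ and define weights
\[
\omega_1:=1,\qquad \omega_a:=\omega\quad(1<a<m),\qquad \omega_m:=\frac{1+(m-2)\omega}{s}.
\]
Put
\[
H(t):=\frac{\omega_me^{(m-1)t}}{\sum_{a=1}^m\omega_ae^{(a-1)t}},\qquad
f(t):=k\ln\frac{1+(\lambda-1)H(t)}{1+(\lambda-1)H(-t)} .
\]
Then $H$ is increasing, and $H(0)=p^*:=1/(1+s)$. The function $f$ is odd, increasing, and bounded. As $\omega\to0$ we have $H'(0)\to(m-1)p^*(1-p^*)$. Also
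\[
\frac{(\lambda-1)p^*(1-p^*)}{1+(\lambda-1)p^*}=\frac{s-1}{s+1}=\tau .
\]
Therefore $f'(0)\to2k(m-1)\tau=\kappa>1$. We fix $\omega$ so that $f'(0)>1$. This is the only place where the threshold enters.

Let $t^*$ be the least positive fixed point of $f$. Then $f$ maps $[-t^*,t^*]$ into itself. Its iterates converge to $t^*$ uniformly on every interval $[t,t^*]$ with $t>0$, and symmetrically to $-t^*$. Choose an increasing rational affine function $\xi$ such that $\xi(H(-t^*))$ and $\xi(H(t^*))$ are within $\beta/3$ of $0$ and $1$, respectively.

\subsubsection{Modules}

Take a generalized circuit. Treat any variable without a gate as the output of a constant gate. For each variable $v$ we build a \textbf{module} with stages $0,\dots,D$. Each stage has $2k$ \emph{plus} nodes and $2k$ \emph{minus} nodes. Let $\xi_v(x)$ be $\xi$ applied to the output of the first plus node of stage $D$.

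Let $\ell$ be the affine function of the gate of $v$, evaluated at the values $\xi_u$ of its inputs. The \textbf{input} of the module is
\[
w_v(x):=\begin{cases}\ell-\xi_v&\text{for an arithmetic gate},\\ \ell&\text{for a threshold gate}.\end{cases}
\]
This is an affine function of at most three outputs. Its absolute value is bounded over all profiles by a constant $B\ge1$ which does not depend on $D$.

\emph{Stage $0$.} These nodes have two strategies. Their rates are $P_1=r$ and $Q_1=1-r$, where $r=p^*+\gamma w_v$ for plus nodes and $r=p^*-\gamma w_v$ for minus nodes. For a small rational $\gamma>0$, both $r$ and $1-r$ are averages of positive, nearly constant affine functions of a single output. They are therefore combinations of signals. We also take $\gamma$ small enough that
\[
t_0(w):=k\ln\frac{1+(\lambda-1)(p^*+\gamma w)}{1+(\lambda-1)(p^*-\gamma w)}\in[-t^*,t^*]\qquad\text{for }|w|\le B .
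\]
The flow is $\phi_1=r-x_{i,2}$. We apply Lemma~\ref{lem:node} with $\psi_1=r-x_{i,2}$, which is allowed because the coefficient of $x_{i,2}$ is constant.

\emph{Stage $q\ge1$.} These nodes have $m$ strategies. Let $U$ be the product of $1+(\lambda-1)p$ over the outputs $p$ of the first $k$ plus nodes of stage $q-1$. Let $U'$ be the same product over the last $k$ plus nodes. Define $V$ and $V'$ likewise from the minus nodes. Both $U/\lambda^k$ and $V/\lambda^k$ are $(k,\lambda)$-signals. For a plus node we apply Lemma~\ref{lem:node} with
\[
\phi_a=\omega_{a+1}Ux_{i,a}-\omega_aVx_{i,a+1},\qquad
\psi_a=\omega_{a+1}U'x_{i,a}-\omega_aV'x_{i,a+1}.
\]
The products $\phi_a\psi_{ab}$ are multi-affine, since primed and unprimed factors involve different nodes. For a minus node we exchange $U$ with $V$ and $U'$ with $V'$.

Suppose all residuals in the module vanish. Then stage $0$ has outputs $p^*\pm\gamma w_v$. At a later stage, the plus and minus nodes have outputs $H(t)$ and $H(-t)$, where $t=\ln(U/V)$. The value of $t$ at the next stage is then $f(t)$. Hence
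\begin{equation}
\label{eq:ideal}
\xi_v=\xi\Big(H\big(f^{D-1}(t_0(w_v))\big)\Big),
\end{equation}
where $f^{D-1}$ is the $(D-1)$-fold iterate. Choose the constant $D$ so that the right side is within $\beta/3$ of $\xi(H(t^*))$ for $w_v\ge\beta$, and within $\beta/3$ of $\xi(H(-t^*))$ for $w_v\le-\beta$. This completes a graphical game of bounded in-degree, with a constant number of players per variable.

\begin{lemma}
\label{lem:residual}
Every node satisfies $\E_\mu\mathcal R_i\le C\eps$.
\end{lemma}

\begin{proof}
We use induction on the stage, of which there are a constant number. At stage $0$ we have $\psi_1=\phi_1$, so Lemma~\ref{lem:node} is the claim.

Now let $i$ be at stage $q\ge1$. All plus nodes of stage $q-1$ have identical rates, as functions of $x$. By \eqref{eq:close}, the outputs of two of them, $j$ and $j'$, differ by at most $C(\sqrt{\mathcal R_j}+\sqrt{\mathcal R_{j'}})$. The same holds for the minus nodes. Therefore
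\[
(\phi_a-\psi_a)^2\le C\sum_{j\text{ in stage }q-1}\mathcal R_j .
\]
Since $\phi_a^2\le2\phi_a\psi_a+(\phi_a-\psi_a)^2$, the claim follows from Lemma~\ref{lem:node} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Each stage is a Lipschitz function of the previous one, up to the error in \eqref{eq:close}. So there is a constant $\zeta>0$ such that \eqref{eq:ideal} holds to within $\beta/3$ whenever all residuals in the module are at most $\zeta$. In that case we call the module \emph{accurate} at $x$. An accurate module satisfies
\begin{equation}
\label{eq:module}
-\beta\le\xi_v\le1+\beta,\qquad w_v\ge\beta\ \Rightarrow\ \xi_v\ge1-\beta,\qquad w_v\le-\beta\ \Rightarrow\ \xi_v\le\beta .
\end{equation}
By Lemma~\ref{lem:residual} and Markov's inequality, each module is accurate with probability at least $1-C\eps$ under $\mu$.

Given $x$, assign the value $\clip(\xi_v)$ to each variable $v$. Consider a gate whose input and output modules are all accurate. Clipping the inputs changes $\ell$ by at most $2\beta$. So for a threshold gate, the condition of Section~\ref{sec:hard} follows at once from \eqref{eq:module}.

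For an arithmetic gate we claim that $|\xi_v-\clip(\ell)|\le\beta$. Suppose $\xi_v<\clip(\ell)-\beta$. Then $\clip(\ell)>0$, so $\ell\ge\clip(\ell)$ and $w_v>\beta$. By \eqref{eq:module} this forces $\xi_v\ge1-\beta$, a contradiction. The other direction is symmetric. After clipping, the error of the gate is at most $3\beta$, as required.

Thus each gate is $\eps_0$-satisfied with probability at least $1-C\eps$. If $\eps=c/n$ with $c$ small, some profile in the support of $\mu$ satisfies every gate. We find it by going through the list, and Theorem~\ref{thm:rub} gives PPAD-hardness. If $\eps\le\delta_0/C$, some profile in the support satisfies all but a $\delta_0$ fraction of the gates. This proves the last clause.
\end{proof}

\subsection{Symmetric bimatrix games}
\label{sec:bimatrix}

The payoffs above are not bilinear, so Theorem~\ref{thm:bimatrix}(b) needs a different construction. We arrange the strategies on a fine grid and let a player step up or down, with a bias that depends on the leak. The unbiased part of this walk affects payoffs only to second order in the step size. On a fine enough grid, even a very weak leak dominates it.

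\begin{proposition}
\label{prop:reduction}
Let $A$ be an $N\times N$ payoff matrix with entries in $[0,1]$, and let $1/\delta$ and $1/\eta$ be positive integers. In time polynomial in the size of $A$, $1/\delta$, and $1/\eta$, we can construct a symmetric bimatrix game with $m$ strategies, where $1/\eta\le m\le\operatorname{poly}(N,1/\delta)/\eta$, with the following property. The support of each of its $(1,1+\eta)$-leakproof $m^{-5}$-equilibria contains a point which a fixed, efficiently computable map sends to a symmetric $\delta$-Nash equilibrium of $A$.
\end{proposition}

\begin{proof}
\emph{The game.} Let $B_{ij}:=2-A_{ij}\in[1,2]$, and set
\[
\zeta:=\Big(\frac{\delta}{32N^2}\Big)^2,\qquad \theta:=\frac{\eta}{16N},\qquad h:=\frac{\theta\zeta}2,\qquad M:=\frac{16N^2}{\zeta}.
\]
The strategies are the pairs $(j,t)$, where $1\le j\le N$ and $t$ is a multiple of $h$ in $[-2N,2N]$. Thus $m=N(4N/h+1)$, which satisfies the stated bounds. For a mixed strategy $x$, define
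\[
X_j:=\sum_tx_{j,t},\qquad z_j:=N\sum_tx_{j,t}\clip(t),\qquad r_j:=1+z_j-(Bz)_j .
\]
These are affine functions of $x$. Since $z\ge0$ and $\|z\|_1\le N$, we have $1-2N\le r_j\le1$. The payoff of $(j,t)$ against $x$ is
\[
F_{j,t}(x):=t\,r_j-\tfrac12t^2-MX_j .
\]
This is affine in $x$, so it defines a symmetric bimatrix game. We have $|F_{j,t}|\le S:=6N^2+M$, and we rescale the payoffs to $[0,1]$.

Let $\mu$ be a $(1,1+\eta)$-leakproof $m^{-5}$-equilibrium. In the units of $F$, each constraint \eqref{eq:def} holds with right side $\eps':=2Sm^{-5}$. Each of $1/h$, $1/\theta$, and $1/\zeta$ is at most $m/4$, and $S\le m$. Consequently
\begin{equation}
\label{eq:small}
\frac{2m\eps'}{\theta h}\le\frac\zeta4 .
\end{equation}

\emph{The blocks have nearly equal mass.} Ignore the leak, and move from $(j,t)$ to $(j',t)$ with $j'$ uniform. Let $\bar r$ be the average of the $r_j$. At $x$ this deviation gains
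\[
M\Big(\sum_jX_j^2-\frac1N\Big)+\sum_{j,t}x_{j,t}\,t\,(\bar r-r_j)\ \ge\ M\sum_j\Big(X_j-\frac1N\Big)^2-4N^2 .
\]
Its expected gain is at most $m\eps'$. By \eqref{eq:small} and the choice of $M$,
\begin{equation}
\label{eq:blocks}
\E\sum_j(X_j-1/N)^2\le\zeta/2 .
\end{equation}

\emph{Block $j$ is concentrated near $r_j$.} Put $\Delta_{j,t}:=r_j-t$, so that $\theta|\Delta_{j,t}|\le\eta/4$. The affine functions $\sigma^\pm:=(1\pm\theta\Delta_{j,t})/2$ are $(1,1+\eta)$-signals, because $(1+\eta/4)/(1-\eta/4)\le1+\eta$. Also
\[
F_{j,t\pm h}-F_{j,t}=\pm h\Delta_{j,t}-h^2/2 .
\]
At an interior grid point, use $\sigma^+$ for the upward step and $\sigma^-$ for the downward step. The combined gain is exactly $\theta h\Delta_{j,t}^2-h^2/2$. At an endpoint of the grid, $r_j$ lies in the inward direction. The inward step with the constant signal $1$ then gains $h|\Delta_{j,t}|-h^2/2\ge\theta h\Delta_{j,t}^2-h^2/2$. Adding these at most $2m$ constraints and dividing by $\theta h$ gives
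\begin{equation}
\label{eq:concentrated}
\E\sum_{j,t}x_{j,t}\Delta_{j,t}^2\le\frac h{2\theta}+\frac{2m\eps'}{\theta h}\le\frac\zeta2 .
\end{equation}

\emph{Decoding.} By \eqref{eq:blocks} and \eqref{eq:concentrated}, at some $x$ in the support of $\mu$ both sums are at most $\zeta$. At this $x$,
\[
|z_j-\clip(r_j)|\le N\sum_tx_{j,t}|\Delta_{j,t}|+N|X_j-1/N|\le2N\sqrt\zeta=\frac\delta{16N}=:\gamma .
\]
Put $e_j:=(Bz)_j-1$. Since $r_j\le1$, we have $z_j-\clip(r_j)=\min\{e_j,z_j\}$. Hence $|\min\{e_j,z_j\}|\le\gamma$ for every $j$.

In particular $e_j\ge-\gamma$. As $(Bz)_j\le2\|z\|_1$, this gives $\|z\|_1\ge\frac14$. For each $j$, either $e_j\le\gamma$ or $z_j\le\gamma$, so $z_je_j\le\gamma z_j+2\gamma\|z\|_1$. The mixed strategy $y:=z/\|z\|_1$ therefore satisfies
\[
\max_j(Ay)_j-y^TAy=\frac{\sum_jy_je_j-\min_je_j}{\|z\|_1}\le4(\gamma+2N\gamma+\gamma)\le\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimatrix}(b)]
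Take an instance from Theorem~\ref{thm:cdt} with $N\ge2$ and $1/\delta$ an integer. Then $m\le N^c/\eta$ for a constant $c$. Choose $1/\eta=N^{\lceil c/\alpha\rceil}$. We get $\eta m\le N^c\le\eta^{-\alpha}\le m^\alpha$, so $\eta\le m^{\alpha-1}$. By Proposition~\ref{prop:nested}, any solution for $k\ge1$ and $\lambda\ge1+m^{\alpha-1}$ is also a $(1,1+\eta)$-leakproof $m^{-5}$-equilibrium. Now apply Proposition~\ref{prop:reduction} to each point of its support.
\end{proof}

Proposition~\ref{prop:reduction} did not use the existence of Nash equilibria. Letting $\delta\to0$ and using compactness, we obtain the following.

\begin{corollary}
The existence of order two exchangeable equilibria in all symmetric bimatrix games implies, by an elementary argument, the existence of symmetric Nash equilibria in all such games.
\end{corollary}

So for the program of \cite{spo-nash}, the step from one envelope to two already contains the whole difficulty of Nash's Theorem for these games.

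\section{Conclusions and Future Work}
\label{sec:conclusions}

Correlated and exchangeable equilibria remain tractable when the mediator's secret leaks a little. With $k$ spare envelopes and $m$ strategies per player, the tolerable leak is given exactly by $2k(m-1)\tau\le1$. Up to that point, equilibria can be found by convex duality and iteration. Beyond it, finding one is as hard as finding a Nash equilibrium.

Several questions remain. At $\lambda=\lambda^*$ our running time is polynomial in $1/\eps$, and we do not know whether $\log(1/\eps)$ is possible. For symmetric bimatrix games we have determined only the exponent of the threshold, leaving the range between $\lambda-1=\Theta(1/m)$ and $m^{\alpha-1}$. We do not know whether Theorem~\ref{thm:main}(c) holds with the same threshold for polymatrix games. Finally, our lower bounds concern algorithms which exhibit the distribution of the hidden profile. The complexity of producing only the joint distribution of play is open.

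\end{document}
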